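# Almost Global Stability of Hybrid Angle Control Without Physical Damping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hybrid angle control (HAC) is known to stabilize a grid-connected converter almost globally when the ratio of its two gains exceeds a threshold. The known thresholds grow without bound as the converter's losses decrease. We show that the losses are not needed. One finite threshold works for all values of the dc, filter, and line losses in any bounded range, zero included. The only exceptions are lossless filters that resonate at the grid frequency or at twice that frequency, and for these no gains work. We also determine two thresholds exactly: that of an individual converter under slow control, and the best one that can be expressed in the parameters of the original stability condition.

**Index Terms:** grid-forming control, hybrid angle control, almost global stability, lossless circuits.

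## I. Introduction

As converters displace synchronous generators, they inherit the task of holding the voltage and frequency of the grid. Grid-forming controls designed for this task include droop control [6], matching control [7], and dispatchable virtual oscillator control [8]. Hybrid angle control, introduced by Tayyebi, Anta, and Dörfler [1], [2], combines a matching term of gain $\eta$ with an angle feedback of gain $\gamma$. Their model has a lagged dc source, a dc link, an LC filter, and a dynamic line to an infinite bus. Their main result [1, Th. 3] is almost global asymptotic stability (AGAS) under the condition

$$\frac{\gamma}{\eta}>\frac{1+\mu^2|i^\star|^2}{g_{\rm dc}}+\frac{\mu^2V^2}{r}.\tag{1}$$

Here $\mu$ is the modulation magnitude, $V$ the dc voltage reference, and $i^\star$ the equilibrium filter current. The dc conductance $g_{\rm dc}$ and the filter resistance $r$ model parasitic losses.

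The Lyapunov argument behind (1) was carried over to hybrid ac/dc networks in [3] and to proportional-integral dc control in [4]. Miller et al. [5] used it to prove incremental passivity. Their condition retains the free multipliers of [1] and is the least restrictive one we know. Optimizing the multipliers gives

$$\frac\gamma\eta>\frac{\mu|i^\star|}{g_{\rm dc}}+\sqrt{\frac{\mu^2|i^\star|^2}{g_{\rm dc}^2}+\frac{\mu^2V^2}{r\,g_{\rm dc}}},\tag{2}$$

where the dc control gain may be added to $g_{\rm dc}$ if the source has no lag, as in [5]. In both (1) and (2) the required ratio is unbounded as $r\to0$. Related certificates for a synchronous generator on an infinite bus [9], [10] also rely on physical damping.

Our main result, Theorem 1, removes this dependence. Apart from two resonances, a large ratio $\gamma/\eta$ gives AGAS uniformly in all the losses, which may vanish simultaneously. At the two resonances a lossless filter defeats every choice of gains. The threshold in Theorem 1 comes from a compactness argument and is not explicit, so we add two explicit results. Theorem 2 gives the exact threshold of each converter when the gains are small. Theorem 3 gives the necessary and sufficient condition in terms of the five quantities in (1). It shows that (2) cannot be lowered in the practical range without using further parameters of the converter.

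We use the energy and angle functions of [1] throughout. The new step is to show that a state of large energy must dissipate through the dc source, even when the angle oscillates much faster than the source can follow. This leads to a pendulum whose damping changes sign. Pendulum reductions also appear in [9], [10], and our tool, curves without contact, is classical [11]. What we add is an explicit pair of such curves for the HAC pendulum.

Section II recalls the model and Section III proves the main result. Section IV derives the exact thresholds, Section V evaluates them, and Section VI concludes. Two technical proofs are in the Appendix.

## II. Model Description

### A. Preliminaries and Notation

We identify dq-vectors with complex numbers and write $\langle z,z'\rangle=\operatorname{Re}(z^*z')$. The first unit vector of $\mathbb C^3$ is $\mathbf e_1$. As in [1], the angle lives on $\mathbb M=\mathbb R/4\pi\mathbb Z$. An equilibrium is *AGAS* if it is asymptotically stable and attracts all initial conditions outside a set of Lebesgue measure zero.

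### B. Closed-Loop Dynamics

The dc source has time constant $\tau$ and regulates the voltage of the capacitance $c_{\rm dc}$ with proportional gain $\kappa$. The filter impedance, shunt admittance, and line impedance at the grid frequency $\omega_0$ are

$$Z=r+j\omega_0\ell,\qquad Y=g+j\omega_0c,\qquad Z_{\rm g}=r_{\rm g}+j\omega_0\ell_{\rm g}.$$

We rotate the dq-frame so that the reference angle is zero, and denote the bus voltage in this frame by $v_{\rm b}$. The operating point satisfies

$$\mu V=Zi^\star+v^\star,\qquad i^\star=Yv^\star+i^\star_{\rm g},\qquad v^\star=Z_{\rm g}i^\star_{\rm g}+v_{\rm b}.\tag{3}$$

As in [1, Th. 1], the dc current reference is consistent with it, that is, equal to $g_{\rm dc}V+\mu\operatorname{Re}i^\star$.

Let $\theta$, $a$, and $u$ be the deviations of the angle, the source current, and the dc voltage from the operating point. Let $z=(i,v,i_{\rm g})\in\mathbb C^3$ collect the deviations of the filter current, capacitor voltage, and line current. Put

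$$\rho=\gamma/\eta,\qquad s=\sin(\theta/2),\qquad \psi=e^{j\theta},$$

so that $|\psi-1|=2|s|$. The closed loop of [1] is

$$\begin{aligned}
\dot\theta&=\eta u-\gamma s,\\
\tau\dot a&=-\kappa u-a,\\
c_{\rm dc}\dot u&=a-g_{\rm dc}u-\mu\langle\psi,i\rangle-\mu\langle\psi-1,i^\star\rangle,\\
\mathsf L\dot z&=\mathsf Az+\mu\big(u\psi+V(\psi-1)\big)\mathbf e_1,
\end{aligned}\tag{4}$$

where

$$\mathsf L=\operatorname{diag}(\ell,c,\ell_{\rm g}),\qquad \mathsf A=\begin{pmatrix}-Z&-1&0\\1&-Y&-1\\0&1&-Z_{\rm g}\end{pmatrix}.$$

A *plant* consists of positive numbers $\tau,\kappa,c_{\rm dc},\ell,c,\ell_{\rm g},\omega_0,\mu,V$, of **nonnegative** losses $g_{\rm dc},r,g,r_{\rm g}$, and of $i^\star\in\mathbb C$. The gains $\gamma,\eta$ are positive. (For $\eta=0$ the angle decouples, and [1] needs no condition.)

Write $y=(a,u,z)$. The right-hand side of (4) grows at most linearly in $y$, so solutions exist for all time. The points $x_{\rm s}=(0,0)$ and $x_{\rm u}=(2\pi,0)$ of $\mathbb M\times\mathbb R^8$ are equilibria. Following [1], define

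$$H=H_{\rm dc}+H_{\rm ac},\qquad H_{\rm dc}=\frac{\tau a^2}{2\kappa}+\frac{c_{\rm dc}u^2}2,\qquad H_{\rm ac}=\frac{\langle z,\mathsf Lz\rangle}2,\qquad S=\frac2\eta\Big(1-\cos\frac\theta2\Big).$$

We use the norm $\|y\|=\sqrt{2H}$. With $D_{\rm ac}=r|i|^2+g|v|^2+r_{\rm g}|i_{\rm g}|^2$ and $D=a^2/\kappa+g_{\rm dc}u^2+D_{\rm ac}$, we have

$$\dot H=-D+\mu V\langle\psi-1,i\rangle-\mu u\langle\psi-1,i^\star\rangle,\qquad \dot S=us-\rho s^2.\tag{5}$$

We also use the shifted angle

$$\vartheta=\theta+\eta\tau a/\kappa,\qquad\text{which satisfies}\qquad\dot\vartheta=-\gamma s-\eta a/\kappa.\tag{6}$$

## III. Closed-Loop Analysis

### A. Resonant Plants

Let $\omega_{\rm LC}=\sqrt{(\ell+\ell_{\rm g})/(\ell\,\ell_{\rm g}c)}$.

**Definition 1** (Resonance). A plant is *resonant* if $r=g=r_{\rm g}=0$ and $\omega_{\rm LC}\in\{\omega_0,2\omega_0\}$. A *hidden mode* is a nonzero solution of the unforced equation $\mathsf L\dot z=\mathsf Az$ with $D_{\rm ac}\equiv0$ and $\operatorname{Re}i\equiv0$.

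For constant $\theta$ the dynamics of $y$ are affine. We denote their linear part by $A(\theta)$.

**Lemma 1** (Hidden modes). *A hidden mode exists if and only if the plant is resonant. For a non-resonant plant, $\mathsf A$ is invertible and every $A(\theta)$ is Hurwitz.*

*Proof.* An unforced solution with $i\equiv0$ or $i_{\rm g}\equiv0$ has $v\equiv0$ and hence vanishes. So there is no hidden mode if $r>0$ or $r_{\rm g}>0$. If $r=r_{\rm g}=0<g$, a hidden mode has $v\equiv0$. Then $i=i(0)e^{-j\omega_0t}$, and $\operatorname{Re}i\equiv0$ forces $i\equiv0$.

Suppose $r=g=r_{\rm g}=0$. Then $z\mapsto i$ maps the unforced solutions bijectively onto the span of the functions $e^{-j\nu t}$ with $\nu\in\{\omega_0,\omega_0\pm\omega_{\rm LC}\}$. This span contains a nonzero purely imaginary function exactly when two of the frequencies, possibly equal, add up to zero. That happens exactly when $\omega_{\rm LC}\in\{\omega_0,2\omega_0\}$.

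A nonzero element of $\ker\mathsf A$ has $D_{\rm ac}=0$, and a complex multiple of it is a hidden mode. This proves invertibility. Along $\dot y=A(0)y$ we have $\dot H=-D$. If $D\equiv0$, then $a\equiv0$, so $u\equiv0$ and $\operatorname{Re}i\equiv0$, and $z$ is zero or a hidden mode. Thus $A(0)$ is Hurwitz by LaSalle's principle. The rotation $z\mapsto\psi z$ conjugates $A(0)$ to $A(\theta)$. ∎

### B. Stability Analysis

We prove that states of large energy dissipate, deduce an ultimate bound, and construct a Lyapunov function inside that bound. Two lemmas, both proved in the Appendix, are needed. The first is a version of the standard passage from a Lyapunov function to AGAS.

**Lemma 2** (AGAS criterion). *Let $\mathcal V\ge0$ be a smooth function on $\mathbb M\times\mathbb R^8$ with compact sublevel sets and with critical points at $x_{\rm s}$ and $x_{\rm u}$. Assume that its Hessian is positive definite at $x_{\rm s}$ and has a negative direction at $x_{\rm u}$. Suppose that, for some $R\in(0,\infty]$ and $\epsilon>0$, every solution of (4) eventually stays in $\{\|y\|\le R\}$, and that on this set*

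$$\dot{\mathcal V}\le-\epsilon\,(a^2+|v|^2+|i_{\rm g}|^2).$$

*Then every solution converges to $x_{\rm s}$ or $x_{\rm u}$, and $x_{\rm s}$ is locally exponentially stable and AGAS.*

The second lemma says that a large ac current cannot leave the dc voltage with negligible local averages.

**Lemma 3** (Fast angle dynamics). *Let $\mathcal I$ be a compact interval of positive length, let $C_*\ge1$, and let $\gamma_n,K_n\to\infty$. Suppose that real $C^1$ functions $\theta_n,U_n$, complex $C^1$ functions $P_n$, and real continuous functions $f_n$ satisfy on $\mathcal I$*

$$\dot\theta_n=\gamma_n\big(U_n-\sin(\theta_n/2)\big),\qquad \dot U_n=-\operatorname{Re}(\bar P_ne^{j\theta_n})+f_n,$$

$$|P_n|+|\dot P_n|\le C_*K_n,\qquad|\operatorname{Re}P_n|\ge K_n/C_*,\qquad|f_n|\le C_*K_n^{1/3}.$$

*Then $U_n$ does not converge to zero in the sense of distributions on the interior of $\mathcal I$.*

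For the rest of this section, $\mathcal P$ is a compact set of non-resonant plants. Constants depend only on $\mathcal P$, never on the gains, and $C$ may change from line to line. We call $M\ge1$ an *admissible scale* for the gains if

$$M=\rho\qquad\text{or}\qquad\max\{\gamma,\eta M\}\le1.$$

The second alternative is used only in Section IV.

**Proposition 1** (Dissipation at large energy). *There are $K_0\ge1$ and $d_0>0$ such that, for all plants in $\mathcal P$, all gains, and all admissible scales $M$,*

$$\|y(0)\|\ge K_0M\quad\Longrightarrow\quad\int_0^1D\,dt\ge d_0M^2.$$

*Proof.* Otherwise there are plants, gains, admissible scales, and solutions with

$$K_n:=\|y_n(0)\|/M_n\to\infty,\qquad M_n^{-2}\int_0^1D_n\,dt\to0.\tag{7}$$

By (5), $\dot H\le C\|y\|$, and by (4), $\|\dot y\|\le C(\|y\|+1)$. Hence $y_n/\|y_n(0)\|$ is bounded in $C^1[0,1]$. Along a subsequence, the plants converge in $\mathcal P$ and these functions converge uniformly to a limit $(a_\infty,u_\infty,z_\infty)$ of norm one at $t=0$.

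By (7), $a_\infty=0$, and the source equation then gives $u_\infty=0$. Therefore $z_\infty$ is a nonzero unforced solution for the limit plant, with $D_{\rm ac}=0$. By analyticity this remains true on all of $\mathbb R$. After passing to a further subsequence, one of two cases occurs.

*Case 1: $\gamma_n\to\gamma_\infty<\infty$.* Then $\eta_nM_n$ is bounded, so $\eta_na_n\to0$ in $L^2$ by (7). By (6), the $\vartheta_n$ are equicontinuous and $\theta_n-\vartheta_n\to0$ in $L^2$. Along a subsequence, and modulo $4\pi$, $\theta_n$ therefore converges in $L^2$ to a solution of $\dot\theta_\infty=-\gamma_\infty\sin(\theta_\infty/2)$.

Divide the dc-link equation by $\|y_n(0)\|$ and pass to the limit. This gives $\langle e^{j\theta_\infty},i_\infty\rangle=0$ on $[0,1]$, and by analyticity on $\mathbb R$. As $t\to\infty$, $\theta_\infty$ converges to some $\bar\theta$, while $z_\infty$ has constant nonzero energy. Any limit of translates $e^{-j\bar\theta}z_\infty(\cdot+t_k)$ with $t_k\to\infty$ is thus a hidden mode. This contradicts Lemma 1.

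*Case 2: $\gamma_n\to\infty$.* Then $M_n=\rho_n$ for large $n$. By Lemma 1 and analyticity, $|\operatorname{Re}i_\infty|$ is bounded away from zero on some interval $\mathcal I\subset[0,1]$. Dropping the index, set

$$U=\frac u\rho,\qquad P=\frac{\mu i}{c_{\rm dc}\rho},\qquad f_1=\frac{a-g_{\rm dc}u}{c_{\rm dc}\rho},\qquad f=f_1-\frac{\mu\langle\psi-1,i^\star\rangle}{c_{\rm dc}\rho}.$$

The equations of Lemma 3 and its bounds on $P$ hold on $\mathcal I$. To bound $f$, note that $\int_0^1f_1^2\to0$ by (7), and that $|\dot f_1|\le CK$. If $m=\max|f_1|$, then $|f_1|\ge m/2$ on an interval of length at least $\min\{1/2,m/(2CK)\}$. Hence $\min\{m^2,m^3/K\}\le C$, and $|f|\le CK^{1/3}$.

However, $\kappa U=-(\tau\dot a+a)/\rho$ tends to zero in distributions by (7). This contradicts Lemma 3. ∎

**Proposition 2** (Ultimate bound). *There is $C_0\ge1$ such that, if $M$ is admissible and $M^2\ge C_0(1+\rho)$, every solution eventually satisfies $\|y\|\le2K_0M$.*

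*Proof.* We correct $H$ so that the supplied power no longer grows with the ac state. By Lemma 1 there is $z_0$ with $\mathsf A^*z_0=\mu V\mathbf e_1$. Let $i_0$ be its first component, and put $L=c_{\rm dc}Vu+\langle z_0,\mathsf Lz\rangle$. In $\dot H+\dot L$ the terms $\pm\mu V\langle\psi-1,i\rangle$ cancel, leaving

$$\dot H+\dot L=-D+Va+uF(\theta)+\mu V\langle\psi-1,i_0-i^\star\rangle.$$

Here $F(\theta)=\mu\langle\psi,i_0\rangle-\mu\langle\psi-1,i^\star\rangle-g_{\rm dc}V$ is periodic and $|F|\le C$.

Next put $\Psi=\eta^{-1}\int_\theta^\vartheta F(\theta')\,d\theta'$. By (6), $|\Psi|\le C|a|$ and

$$uF(\theta)+\dot\Psi=\rho s\big(F(\theta)-F(\vartheta)\big)-aF(\vartheta)/\kappa.$$

Since $C|a|\le D/2+C'$, the function $W=H+L+\Psi$ satisfies

$$|W-H|\le C\|y\|,\qquad\dot W\le-D/2+b,\qquad b:=C(1+\rho).$$

Choose $C_0$ so large that $M^2\ge C_0(1+\rho)$ implies

$$d_0M^2\ge4b,\qquad M^2\ge8b,\qquad|W-H|\le(\|y\|^2+M^2)/8.$$

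If $W(t)>K_0^2M^2$, then $\|y(t)\|\ge K_0M$, and Proposition 1 gives $W(t+1)\le W(t)-b$. In any case $W$ rises by at most $b$ during a unit of time. So eventually $W\le K_0^2M^2+2b\le\frac54K_0^2M^2$, which implies $\|y\|^2\le\frac{11}3K_0^2M^2$. ∎

**Theorem 1** (Main result: AGAS without physical damping).

1. *For every compact set $\mathcal P$ of non-resonant plants there is $\Gamma<\infty$ such that $x_{\rm s}$ is AGAS for all plants in $\mathcal P$ and all gains with $\gamma/\eta\ge\Gamma$. Moreover, $x_{\rm s}$ is then locally exponentially stable, and every solution converges to $x_{\rm s}$ or $x_{\rm u}$.*
2. *For a resonant plant, there are no gains for which $x_{\rm s}$ is asymptotically stable.*

*Proof.* For part 2, any small real multiple of a hidden mode, together with $\theta=a=u=0$, solves (4). It has constant nonzero energy.

For part 1, let $\rho\ge1$ satisfy $\rho^2\ge C_0(1+\rho)$. By Proposition 2 with $M=\rho$, every solution eventually stays in $\{\|y\|\le2K_0\rho\}$. We work on this set.

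Let $\Phi(y)$ be the positive definite quadratic form whose derivative along $\dot y=A(0)y$ is $-\|y\|^2$. It exists by Lemma 1 and depends continuously on the plant. Since $\|\dot y-A(0)y\|\le C|s|(\|y\|+1)\le C\rho|s|$,

$$\dot\Phi\le-\tfrac12\|y\|^2+C_1\rho^2s^2.$$

From (4) and (5),

$$2\rho\dot S\le u^2-\rho^2s^2,\qquad\frac{d}{dt}\frac{\tau au}\kappa\le-u^2+C|a|(\|y\|+|s|).$$

The terms in $u^2$ cancel in the derivative of $\Theta=\Phi+(C_1+2)(2\rho S+\tau au/\kappa)$. By Young's inequality,

$$\dot\Theta\le-\tfrac14\|y\|^2-\rho^2s^2+C_2a^2/\kappa.$$

Enlarge $C_2$ so that $C_2H\ge(C_1+2)\tau|au|/\kappa$. Then $\mathcal V=\Theta+C_2H$ is a positive definite form in $y$ plus a positive multiple of $S$. By (5),

$$\dot{\mathcal V}\le-\tfrac14\|y\|^2-\rho^2s^2+C_3|s|\,\|y\|\le-\tfrac18\|y\|^2$$

as soon as $\rho^2\ge2C_3^2$. Lemma 2 completes the proof. ∎

**Remark 1** (Independence of the losses). Fix $v_{\rm b}$ and the positive parameters, with $\omega_{\rm LC}\notin\{\omega_0,2\omega_0\}$. Let $(g_{\rm dc},r,g,r_{\rm g})$ range over any box $[0,\bar L]^4$. By Lemma 1, the solution of (3) depends continuously on the losses, so these plants form a compact non-resonant set. One ratio $\Gamma$ therefore serves for the whole box, including the completely lossless converter. As in (1), only the ratio of the gains is restricted, and no separation of time scales is assumed.

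## IV. Exact Thresholds

### A. An Individual Plant Under Slow Control

For a non-resonant plant, let $Y_0=-\mathbf e_1^\top\mathsf A^{-1}\mathbf e_1$ be the admittance seen from the converter with the bus shorted. Passivity gives $\operatorname{Re}Y_0\ge0$. By superposition in (3), $i_{\rm sc}=\mu VY_0-i^\star$ is the current that the bus drives into the shorted converter terminals. Define

$$\rho_0=\frac{2\mu|i_{\rm sc}|}{\kappa+g_{\rm dc}+\mu^2\operatorname{Re}Y_0},\qquad\phi=\arg(-ji_{\rm sc}),\tag{8}$$

with $\phi=0$ if $i_{\rm sc}=0$.

**Theorem 2** (Exact threshold for slow gains). *Fix a non-resonant plant and a ratio $\rho>0$, and let $\gamma=\rho\eta$.*

1. *If $\rho>\rho_0$, then $x_{\rm s}$ is AGAS for all sufficiently small $\eta$.*
2. *If $\rho<\rho_0$ and $\rho\ne\rho_0|\cos\phi|$, then for all sufficiently small $\eta$ there is an exponentially stable equilibrium other than $x_{\rm s}$. Hence $x_{\rm s}$ is not AGAS.*

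*Proof.* Let $y^\circ(\theta)$ be the equilibrium of the $y$-dynamics at constant $\theta$. It is smooth and $2\pi$-periodic, and it vanishes at $\theta=0$, so $\|y^\circ\|\le C|s|$. Substituting $a=-\kappa u$ and $i=\mu Y_0(u\psi+V(\psi-1))$ into the dc-link equation gives

$$(\kappa+g_{\rm dc}+\mu^2\operatorname{Re}Y_0)\,u^\circ=\mu\langle\psi-1,i_{\rm sc}\rangle,\qquad\text{that is,}\qquad u^\circ=\rho_0\,s\cos(\theta/2-\phi).$$

Put $q(\theta)=s\,(\rho_0\cos(\theta/2-\phi)-\rho)$ and $\hat y=y-y^\circ(\theta)$, and let $\hat u$ be the $u$-component of $\hat y$. Then

$$\dot\theta=\eta\,(q(\theta)+\hat u),\qquad\dot{\hat y}=A(\theta)\hat y-\dot\theta\,\frac{dy^\circ}{d\theta}.\tag{9}$$

In this proof, constants may depend on the plant and on $\rho$, but not on $\eta$.

For part 1, the scale $M=\sqrt{C_0(1+\rho)}$ is admissible when $\eta$ is small. Proposition 2 thus gives an ultimate bound independent of $\eta$. Inside it we use the usual composite function of singular perturbation theory [12, Ch. 11]. Let $\Phi(\theta,\hat y)$ be the quadratic form in $\hat y$ whose derivative along $\dot{\hat y}=A(\theta)\hat y$, at constant $\theta$, is $-\|\hat y\|^2$. Since $|\dot\theta|\le C\eta(\|\hat y\|+|s|)$, for small $\eta$ we have

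$$\dot\Phi\le-\tfrac12\|\hat y\|^2+C\eta^2s^2,\qquad\dot S=sq+s\hat u\le-\tfrac12(\rho-\rho_0)s^2+C'\|\hat y\|^2.$$

So $\mathcal V=S+(2C'+2)\Phi$ satisfies $\dot{\mathcal V}\le-\|\hat y\|^2-\frac14(\rho-\rho_0)s^2$ for small $\eta$. Since $\|y\|\le\|\hat y\|+C|s|$, Lemma 2 applies.

For part 2, $q$ has exactly four zeros on $\mathbb M$, all simple. Two of them have $q'<0$, so $q'(\theta_1)<0$ at some zero $\theta_1\ne0$. The Jacobian of (9) at $(\theta_1,0)$ is

$$\begin{pmatrix}\eta q'(\theta_1)&O(\eta)\\O(\eta)&A(\theta_1)+O(\eta)\end{pmatrix}.$$

One eigenvalue is $\eta q'(\theta_1)+O(\eta^2)$, and the others tend to those of $A(\theta_1)$. The Jacobian is therefore Hurwitz for small $\eta$. ∎

In particular, every valid $\Gamma$ in Theorem 1 is at least $\rho_0$. Some lower bound on the ratio is therefore necessary whenever $i_{\rm sc}\neq0$.

### B. The Best Condition in the Parameters of (1)

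**Theorem 3** (Necessary and sufficient condition). *Fix $g_{\rm dc},r,\mu,V>0$, $I\ge0$, and the gains. Then $x_{\rm s}$ is AGAS for every plant with these values, with $|i^\star|=I$, and with $g,r_{\rm g}>0$, if and only if*

$$\frac\gamma\eta\ge\Gamma^\star:=\max_{0\le k\le1}\frac{2\mu(rI+\mu Vk)}{rg_{\rm dc}+\mu^2k^2}.\tag{10}$$

*Proof.* Put $\alpha=\mu^2/r$ and $m(\rho)=\max_{0\le k\le1}(2Vk-\rho k^2)$. Thus $m(\rho)=V^2/\rho$ for $\rho\ge V$, and $m(\rho)=2V-\rho$ otherwise. Condition (10) is equivalent to

$$g_{\rm dc}\rho\ge2\mu I+\alpha\,m(\rho).\tag{11}$$

*Sufficiency.* Let $p=1$ if $\rho\ge V$, and $p=\rho/(2V-\rho)$ otherwise. In both cases $0<p\le1$ and $((1-p)\rho+2pV)^2=4p\rho\,m(\rho)$. Define

$$G=g_{\rm dc}-\frac{\alpha(1-p)^2}{4p},\qquad\beta=2\mu I+\alpha(1-p)V,\qquad\Delta=G\rho^2-\beta\rho-\alpha pV^2.$$

Then $\Delta=\rho\,(g_{\rm dc}\rho-2\mu I-\alpha m(\rho))\ge0$. It follows that $G\rho>\beta\ge0$ and $\lambda:=2G\rho-\beta>0$.

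Take $\mathcal V=H_{\rm dc}+pH_{\rm ac}+\lambda S$. The terms of $\dot{\mathcal V}$ that contain $i$ are

$$\mu\big\langle(p-1)u\psi+pV(\psi-1),i\big\rangle-pr|i|^2\le\frac\alpha{4p}\big((1-p)|u|+2pV|s|\big)^2.$$

Also $|\mu u\langle\psi-1,i^\star\rangle|\le2\mu I|u||s|$. Collecting terms gives

$$\dot{\mathcal V}\le-\frac{a^2}\kappa-pg|v|^2-pr_{\rm g}|i_{\rm g}|^2-G(|u|-\rho|s|)^2-\Delta s^2.$$

Lemma 2 applies with $R=\infty$.

*Necessity.* If $\rho<\Gamma^\star$, there are $k\in(0,1)$, $r'>r$, and $\kappa>0$ with

$$\rho<\frac{2\mu(I+\mu Vk/r')}{\kappa+g_{\rm dc}+\mu^2k^2/r'}.\tag{12}$$

Let $Z_0=r'(1+j\sqrt{1-k^2}/k)$, and choose any positive $\omega_0,\ell,\tau,c_{\rm dc}$. The number $1/(Z_0-Z)$ has positive real part. It can therefore be written as $Y+1/Z_{\rm g}$ with $Y$ and $Z_{\rm g}$ in the open first quadrant. This defines positive $g,c,r_{\rm g},\ell_{\rm g}$ with $Y_0=1/Z_0$, so that $|Y_0|=k/r'$ and $\operatorname{Re}Y_0=k^2/r'$.

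Set $i^\star=-IY_0/|Y_0|$ and define $v_{\rm b}$ by (3). Then $|i_{\rm sc}|=I+\mu Vk/r'>0$, so $v_{\rm b}\ne0$, and $\rho_0$ equals the right-hand side of (12). A small change of $\kappa$ ensures $\rho\ne\rho_0|\cos\phi|$. By Theorem 2, AGAS fails for the gains $(\epsilon\gamma,\epsilon\eta)$ with some small $\epsilon>0$.

Finally, divide $\omega_0$ by $\epsilon$ and multiply $\tau,c_{\rm dc},\ell,c,\ell_{\rm g}$ by $\epsilon$. With the gains $(\gamma,\eta)$, the new plant gives the same system up to a rescaling of time. ∎

**Remark 2** (Relation to earlier conditions). If $\Gamma^\star\ge V$, which holds whenever $rg_{\rm dc}\le\mu^2$, then (11) shows that $\Gamma^\star$ is the right-hand side of (2). In this range, sufficiency of the strict inequality is implicit in [1] and [5], and the new statements are necessity and the case of equality. If $\Gamma^\star<V$, then $\Gamma^\star=2\mu(rI+\mu V)/(rg_{\rm dc}+\mu^2)$, which is strictly below (2).

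Theorems 1 and 3 are compatible because the counterexample in Theorem 3 is tuned to the losses. In the first range, its reactance shrinks to zero with $r$, which cannot happen for a fixed filter and line.

## V. Numerical Example

We connect the converter of [1, Table I] to an infinite bus. In SI units,

- $\ell=\ell_{\rm g}=2\cdot10^{-4}$, $c=3\cdot10^{-4}$, and $\omega_0=100\pi$;
- $\kappa=2$, and all four losses equal $10^{-3}$;
- $v_{\rm b}=816.4$ and $V=3v_{\rm b}$.

We take $\mu=1/3$, so that $\mu V=v_{\rm b}$. (The table lists twice this value, which is outside the range $\mu\le1/2$ of the model in [1].) Then $|i^\star|\approx38.6$, $|i_{\rm sc}|\approx6.5\cdot10^3$, and $\omega_{\rm LC}\approx18.4\,\omega_0$.

| Condition | Threshold for $\gamma/\eta$ | All losses scaled by $\epsilon\to0$ |
|---|---|---|
| (1) | $6.7\cdot10^8$ | grows like $1/\epsilon$ |
| (2) and Theorem 3 | $8.3\cdot10^5$ | grows like $1/\epsilon$ |
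| Theorem 2 (slow gains) | $2.2\cdot10^3$ | stays near $2.2\cdot10^3$ |
| Theorem 1 (all gains) | finite, not computed | stays bounded |

The ratio $10^6$ used in [1] violates (1) but satisfies (10).

## VI. Summary and Outlook

A large ratio of the HAC gains stabilizes the converter almost globally, uniformly in the losses and even without them. The only obstruction is a lossless filter that resonates at $\omega_0$ or $2\omega_0$. We also found the exact threshold for slow gains and the exact threshold in the parameters of (1).

We have not determined the least $\Gamma$ in Theorem 1 for an individual plant, nor an explicit upper bound for it that is independent of the losses. The center-of-inertia grid model and the switching implementation of HAC in [1] are not covered here.

## Appendix: Proofs of Technical Results

### A. Proof of Lemma 2

Every solution is bounded, because $\mathcal V$ is eventually nonincreasing along it. On its limit set $\mathcal V$ is constant, so $a=v=i_{\rm g}=0$ there. By invariance, (4) gives successively $u=0$, $i=0$, and $\psi=1$. The limit set is connected, so it is $\{x_{\rm s}\}$ or $\{x_{\rm u}\}$.

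At either equilibrium, let $J$ be the Jacobian of (4) and $Q$ the Hessian of $\mathcal V$. The second-order terms of the assumed inequality give

$$x^\top QJx\le-\epsilon(a^2+|v|^2+|i_{\rm g}|^2).$$

For an eigenvector of $J$ with purely imaginary or zero eigenvalue, $\operatorname{Re}x^*QJx=0$. Its components $a,v,i_{\rm g}$ then vanish, and the linearized equations force the remaining components to vanish too. So $J$ is hyperbolic.

The form $x^\top Qx$ is nonincreasing along $\dot x=Jx$. At $x_{\rm s}$ it is positive definite, so $J$ is Hurwitz. At $x_{\rm u}$ it takes negative values, so $J$ is not Hurwitz. By the stable manifold theorem, the points converging to $x_{\rm u}$ form a countable union of submanifolds of positive codimension, which has measure zero. ∎

### B. Proof of Lemma 3

Suppose that $U_n\to0$ in distributions. We drop the index and take $n$ large. Constants are independent of $n$, and $o(1)$ is uniform in time. Put $E=e^{j\theta/2}$ and $s=\operatorname{Im}E$.

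*Step 1: two curves without contact.* Define $\sigma=\sigma_1+j\sigma_2$ with $\sigma_1>0$, and $\zeta_\pm$, by

$$\sigma^2=\frac{4j\bar P}\gamma-\frac14,\qquad\zeta_\pm=\frac j2\pm\sigma.$$

Since $\sigma_1\sigma_2=2\operatorname{Re}P/\gamma\ne0$, these are $C^1$ functions of time, and $\sigma_2$ has constant sign. The $\zeta_\pm$ are the roots of $\zeta^2-j\zeta=4j\bar P/\gamma$. By hypothesis,

$$|\zeta_+\zeta_-|=4|P|/\gamma\le CK/\gamma\le C\sigma_1|\sigma_2|.\tag{13}$$

This yields four estimates.

- (a) $|\dot\sigma|\le C\sigma_1$, because $|\sigma\dot\sigma|=2|\dot P|/\gamma$.
- (b) $\sigma_1\le C|\sigma_2|$, because $\sigma_1^2-\sigma_2^2\le4|P|/\gamma$.
- (c) $\sigma_1\le\min|\zeta_\pm|\le C\sigma_1$, because $\operatorname{Re}\zeta_\pm=\pm\sigma_1$ and $\max|\zeta_\pm|\ge|\sigma_2|$.
- (d) $\gamma\sigma_1\ge\sqrt K/C$ and $\sigma_1/|\zeta_\pm|\ge1/(C\gamma)$, because $|\sigma|,|\zeta_\pm|\le C(1+\sqrt{K/\gamma})$.

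Let $w_\pm=U+\operatorname{Re}(\zeta_\pm E)$. For either root, $U-s=w-\operatorname{Re}((\zeta-j)E)$, and

$$\frac\gamma2\operatorname{Im}(\zeta E)\operatorname{Re}((\zeta-j)E)=\frac\gamma4\operatorname{Im}\big((\zeta^2-j\zeta)E^2+\zeta(\bar\zeta+j)\big)=\operatorname{Re}(\bar PE^2)+\frac\gamma4\operatorname{Re}\zeta.$$

Differentiating $w$ with $\dot E=\frac{j\gamma}2(U-s)E$, we see that the terms in $P$ cancel:

$$\dot w_\pm=\pm\frac\gamma4\sigma_1-\frac\gamma2\operatorname{Im}(\zeta_\pm E)\,w_\pm+f\pm\operatorname{Re}(\dot\sigma E).$$

By (a) and (d), the last two terms are $o(\gamma\sigma_1)$. Hence

$$\frac4\gamma\dot w_\pm=\pm(1+o(1))\,\sigma_1-2\operatorname{Im}(\zeta_\pm E)\,w_\pm.\tag{14}$$

Each $w_\pm$ can cross zero in one direction only, so it has at most one zero. After passing to a subsequence and shrinking $\mathcal I$, both have constant signs independent of $n$. The substitution $(t,\theta,U)\mapsto(-t,\theta+2\pi,-U)$ preserves the hypotheses and reverses both signs. We may therefore assume $w_+>0$.

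Let $\mathcal I'$ be the middle third of $\mathcal I$. Fix a test function $\varphi\ge0$ supported in $\mathcal I'$ with integral one.

*Step 2: a comparison principle.* Suppose that $\xi>0$ on $\mathcal I$ and that, for one fixed choice of sign,

$$\pm\dot\xi\ge\Lambda(t)\,(1-o(1)-\xi)-C\xi,\qquad\min\Lambda\to\infty.$$

Then $\xi\ge1-o(1)$ on $\mathcal I'$. Indeed, for fixed $\delta>0$ we have $\pm\dot\xi\ge\delta\Lambda/2$ wherever $\xi\le1-\delta$. Start at such a point of $\mathcal I'$ and follow $\xi$ backward in time for the upper sign, or forward for the lower sign. It would become negative within $\mathcal I$.

*Step 3: the case $w_-<0$.* Put $N=\sqrt{-w_+w_-}$. Add the logarithmic derivatives given by (14), and use $\zeta_++\zeta_-=j$ and $1/w_++1/|w_-|\ge2/N$. This gives

$$\dot N\ge\frac\gamma4\big((1-o(1))\sigma_1-N\big).$$

By (a), Step 2 applies to $\xi=N/\sigma_1$. Hence, on $\mathcal I'$,

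$$\sigma_1\cos(\theta/2)-\sigma_2s=\operatorname{Re}(\sigma E)=\tfrac12(w_+-w_-)\ge N\ge(1-o(1))\sigma_1.$$

With (b), it follows that $s\operatorname{sgn}\sigma_2\le o(1)$ on $\mathcal I'$.

Since $\operatorname{Re}(\sigma E)>0$ and $|\arg\sigma|<\pi/2$, the angle $\theta$ varies by at most $4\pi$. An integration by parts then gives

$$\int\varphi s=\int\varphi U-\gamma^{-1}\int\varphi\dot\theta\to0.$$

Together with the one-sided bound on $s$, this implies $\int\varphi|s|\to0$. As $|e^{j\theta}-1|=2|s|$,

$$\int\varphi\operatorname{Re}P=\int\varphi\operatorname{Re}(\bar Pe^{j\theta})+o(K)=\int\dot\varphi U+\int\varphi f+o(K)=o(K).$$

This is impossible, because $\operatorname{Re}P$ has constant sign and modulus at least $K/C_*$.

*Step 4: the case $w_->0$.* By (14), (a), (c), and (d), Step 2 applies to $\xi=2|\zeta_\pm|w_\pm/\sigma_1$ with $\Lambda=\gamma|\zeta_\pm|/2$. Hence

$$w_\pm\ge\frac{\sigma_1}{4|\zeta_\pm|}\ge\frac1{C\gamma}\qquad\text{on }\mathcal I'.\tag{15}$$

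Testing $w_++w_-=2U-s$ against a nonnegative test function equal to one on $\mathcal I'$ gives $\int_{\mathcal I'}w_\pm\le C$. With (15),

$$\int_{\mathcal I'}|\log w_\pm|\le C\log\gamma.\tag{16}$$

Since $\zeta_-\bar\zeta_+=\frac14-|\sigma|^2+j\sigma_1$, the angle $\chi=\arg(\zeta_-/\zeta_+)$ lies in $(0,\pi)$. Put

$$h=\cot(\chi/2),\qquad\lambda_\pm=\frac{|\zeta_\mp|}{|\zeta_+|+|\zeta_-|}.$$

If $\chi\ge\pi/2$, then $h\le1$. Otherwise $|\sigma|<1/2$, and (13) gives $\sin\chi=\sigma_1/|\zeta_+\zeta_-|\ge1/C$. So $0<h\le C$ in both cases. By (a) and (c), $|\dot\zeta_\pm/\zeta_\pm|\le C$, so $\dot h$ and $\dot\lambda_\pm$ are bounded as well.

From $\lambda_-\zeta_-=e^{j\chi}\lambda_+\zeta_+$ we obtain $\lambda_+\zeta_++\lambda_-\zeta_-=jh(\lambda_+\zeta_+-\lambda_-\zeta_-)$. Multiplying by $E$ and taking real parts gives

$$U=\lambda_+w_++\lambda_-w_-+h\lambda_+\operatorname{Im}(\zeta_+E)-h\lambda_-\operatorname{Im}(\zeta_-E).$$

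On $\mathcal I'$, the root of smaller modulus has weight at least $1/2$, and its $w$ is at least $1/C$ by (15) and (c). Moreover, (14) gives $\pm\operatorname{Im}(\zeta_\pm E)\ge\mp\frac2\gamma\frac d{dt}\log w_\pm$. Therefore

$$U\ge\frac1C-\frac{2h}\gamma\Big(\lambda_+\frac d{dt}\log w_+-\lambda_-\frac d{dt}\log w_-\Big)\qquad\text{on }\mathcal I'.$$

Multiply by $\varphi$, integrate by parts, and use (16). The result is $\int\varphi U\ge1/C-C\gamma^{-1}\log\gamma$, which contradicts $\int\varphi U\to0$. ∎
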